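\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A digit frequency whose graph carries a doubling measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ojala and Rajala that a measure on the unit square with doubling constant arbitrarily close to one can have nearly all of its mass on the graph of a continuous function. Our measure is given by a single formula. The only results used are the strong law of large numbers and Lusin's theorem.
\end{abstract}

\maketitle

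\section{Introduction}

A Borel measure $\mu$ on $[0,1]^2$ or on $\R^2$ is \emph{doubling} with constant $C$ if
\[
 0<\mu(Q_1)\le C\mu(Q_2)<\infty
\]
whenever $Q_1$ and $Q_2$ are intersecting squares of equal size contained in that space. All our squares are closed and have sides parallel to the axes. A set that is null for every doubling measure is \emph{thin}. Wang, Wen and Wen \cite[Problem 1]{WWW} asked whether every continuous function on $[0,1]$ has a thin graph. The purpose of this note is to give a simpler proof of the negative answer found by Ojala and Rajala \cite[Theorem 1.1]{OR}.

\begin{theorem}[Ojala and Rajala]\label{thm:main}
Let $\epsilon>0$. Then $[0,1]^2$ carries a doubling measure $\mu$, with a doubling constant smaller than $1+\epsilon$, such that
\[
 \mu(\graph(f))>(1-\epsilon)\mu([0,1]^2)
\]
for some continuous function $f\colon[0,1]\to[0,1]$.
\end{theorem}

The measure in \cite{OR} is built in infinitely many stages. Each stage cuts rectangles into upper and lower halves, biases the digits of $x$ in opposite ways in the two halves, and selects a half by a majority vote of these digits. Since the bias jumps, transition layers have to be inserted and then discarded, and two sequences of parameters are tuned to control the losses. The doubling constant is obtained from a lemma of Peng and Wen \cite[Lemma 2]{PW}.

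We keep from \cite{OR} the use of Lusin's theorem and the idea that biased digits of $x$ can reveal $y$. The new point is to let the bias be a \emph{smooth, strictly increasing function of $y$, the same for every digit}. A single digit frequency of $x$ then determines $y$ exactly. Doubling survives because a square of side $3^{-n}$ involves about $n$ digits, while the bias varies across it by only $O(3^{-n})$. Thus the stages, the transition layers and the estimates of lost mass all disappear, and we check the doubling constant directly.

On each horizontal line we use one of the classical ternary measures that go back to an idea of Kahane \cite{K}. For a fixed bias, formula \eqref{eq:mass} below and the comparison of neighbouring intervals can be found in Garnett, Killip and Schul \cite[\S2.1]{GKS}. It is also classical that digit frequencies distinguish different biases.

Another route to graphs that are not thin is due to Rossi and Shmerkin \cite[Corollary 4.2]{RS}, who even obtain H\"older graphs. They apply a projection theorem of Hunt and Kaloshin to a set of positive doubling measure and upper box dimension less than $1/2$. This route does not lead to Theorem \ref{thm:main}. Indeed, a probability measure on $[0,1]^2$ with doubling constant $C$ gives mass at most $(C/4)^n$ to each dyadic square of side $2^{-n}$, so it vanishes on sets of upper box dimension less than $2-\log_2C$. Our proof, in turn, gives no H\"older estimate. Neither argument settles the following quantitative form of a problem suggested in \cite{OR}.

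\begin{question}
Given $C>1$, for which $\alpha$ can a measure with doubling constant $C$ charge the graph of an $\alpha$-H\"older function?
\end{question}

\section{Proof of the Theorem}

It suffices to find a probability measure $\mu$ on $[0,1]^2$ with a doubling constant smaller than $1+\epsilon$, and a Borel function $g\colon[0,1]\to[0,1]$, such that
\begin{equation}\label{eq:full}
 \mu(\graph(g))=1.
\end{equation}
To see this, let $\lambda$ be the projection of $\mu$ to the $x$-axis. Lusin's theorem gives a continuous $f\colon[0,1]\to[0,1]$ with $\lambda(\{f\ne g\})<\epsilon$. Since $y=g(x)$ for $\mu$-almost every $(x,y)$, we get $\mu(\graph(f))=\lambda(\{f=g\})>1-\epsilon$.

\subsection{Defining the measure}

Fix an integer $N\ge3$ so large that
\begin{equation}\label{eq:N}
 \frac{N+2}{N-2}\,e^{10/N}<1+\epsilon,
\end{equation}
and put $\delta=N^{-2}$. For $y\in[0,1]$, let $\nu_y$ be the distribution of a random number in $[0,1]$ whose ternary digits are independent and take the values $0,1,2$ with probabilities proportional to $1,e^{\delta y},1$. The digit $1$ therefore has probability
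\[
 p(y)=\frac{e^{\delta y}}{2+e^{\delta y}}.
\]
For points of $[0,1)$ we always use the expansion that does not end in an infinite string of $2$'s. Almost surely the random digits form such an expansion. Hence $\nu_y(\{1\})=0$, and for $0\le i<3^n$ the interval $T_{n,i}=[i3^{-n},(i+1)3^{-n})$ has mass
\begin{equation}\label{eq:mass}
 \nu_y(T_{n,i})=\frac{e^{\delta yk(i)}}{(2+e^{\delta y})^n},
\end{equation}
where $k(i)$ is the number of $1$'s in the ternary expansion of the integer $i$.

Now choose $y$ uniformly in $[0,1]$, and then choose $x$ according to $\nu_y$. Our measure is the distribution of $(x,y)$, that is,
\[
 \mu(E)=\int_0^1\nu_y(\{x:(x,y)\in E\})\,dy
\]
for Borel sets $E\subset[0,1]^2$. The integrand is measurable by the $\pi$-$\lambda$ theorem, since \eqref{eq:mass} is continuous in $y$.

\subsection{Finding the graph}

Let $F(x)$ be the upper limit, as $n\to\infty$, of the proportion of $1$'s among the first $n$ ternary digits of $x$, and set $F(1)=0$. Since $F$ is Borel and $p$ is continuous and strictly increasing, the function
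\[
 g(x)=\begin{cases}
 p^{-1}(F(x)),&\text{if }p(0)\le F(x)\le p(1),\\
 0,&\text{otherwise,}
 \end{cases}
\]
is Borel and takes values in $[0,1]$. For every $y$, the strong law of large numbers gives $F(x)=p(y)$, and hence $g(x)=y$, for $\nu_y$-almost every $x$. Integrating in $y$ proves \eqref{eq:full}.

\subsection{The doubling constant is small}

We first compare ternary intervals of equal length at possibly different heights.

\begin{lemma}\label{le:compare}
For $0\le i,j<3^n$ and $y,z\in[0,1]$ we have
\[
 \bigl|\log\nu_y(T_{n,i})-\log\nu_z(T_{n,j})\bigr|
 \le\delta\bigl(|i-j|+n|y-z|\bigr).
\]
\end{lemma}

\begin{proof}
Adding one to an integer turns its trailing $2$'s into $0$'s and changes exactly one other ternary digit. Therefore $|k(i)-k(j)|\le|i-j|$. By \eqref{eq:mass}, replacing $i$ with $j$ changes $\log\nu_y(T_{n,i})$ by at most $\delta|i-j|$. Next, both $k(j)$ and $np(y)$ lie in $[0,n]$, so
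\[
 \Bigl|\frac{d}{dy}\log\nu_y(T_{n,j})\Bigr|=\delta\,|k(j)-np(y)|\le\delta n.
\]
Thus replacing $y$ with $z$ causes a further change of at most $\delta n|y-z|$.
\end{proof}

Let $Q_1=I_1\times J_1$ and $Q_2=I_2\times J_2$ be intersecting squares in $[0,1]^2$ of side $s$. Choose $n\ge0$ so that $L=3^ns$ satisfies $N\le L<3N$. Among the intervals $T_{n,i}$, at most $L+2$ meet $I_1$, and at least $L-2\ge1$ are contained in $I_2$. Put
\[
 m=\min\{\nu_z(T_{n,j}):T_{n,j}\subset I_2,\ z\in J_2\}>0.
\]
Suppose that $T_{n,i}$ meets $I_1$, that $T_{n,j}\subset I_2$, and that $y\in J_1$, $z\in J_2$. As the squares intersect,
\[
 |i-j|\le2L+1\qquad\text{and}\qquad n|y-z|\le2ns\le L.
\]
Since $\delta(3L+1)\le10/N$, Lemma \ref{le:compare} yields $\nu_y(T_{n,i})\le e^{10/N}m$. Summing over the intervals and integrating over the heights, we obtain
\[
 \mu(Q_1)\le s(L+2)e^{10/N}m
 \qquad\text{and}\qquad
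 \mu(Q_2)\ge s(L-2)m>0.
\]
In particular every square has positive measure, and
\[
 \frac{\mu(Q_1)}{\mu(Q_2)}\le\frac{L+2}{L-2}\,e^{10/N}\le\frac{N+2}{N-2}\,e^{10/N}.
\]
By \eqref{eq:N}, this completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
The measure extends to $\R^2$ with the same doubling constant. Extend each $\nu_y$ to $\R$ with period $1$, and use $\nu_{\dist(y,2\Z)}$ at height $y\in\R$. Lemma \ref{le:compare} then holds for all integers $i,j$ and all real heights, because $k(3^n-1)=k(0)$ and $\dist(\cdot,2\Z)$ is $1$-Lipschitz. For $s<3N$ the argument above is unchanged. For $s\ge3N$ we count the intervals $T_{0,i}$, all of which have mass $1$, and get the bound $(s+2)/(s-2)$.
\end{remark}

\end{document}
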